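\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\O{\Omega}
\def\pO{{\partial\Omega}}
\def\g{\nabla}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\E{\mathcal E}
\def\fa{\mathfrak a}
\def\eps{\varepsilon}
\def\ov{\overline}

\begin{document}
\title[Steady compressible flows with moving walls]{Weak solutions to the steady compressible Navier--Stokes equations with arbitrarily large tangential boundary velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the steady isentropic compressible Navier--Stokes equations in a smooth bounded domain of dimension two or three have a weak solution for every smooth tangential boundary velocity, every bounded force, every total mass and every adiabatic exponent $\gamma>1$. Earlier general results for large boundary velocities assumed a hard-sphere pressure, which bounds the density from the outset. The proof starts from an identity of Huang, Xin and Yan for the boundary integral of the effective viscous flux. We extend it to layers of variable thickness. This lets us construct a layer, depending on the solution, in which the convective term is small although the density is unbounded.
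\end{abstract}
\maketitle

\section{Introduction}

The theory of steady viscous flows with large boundary data goes back to Leray \cite{Le}. For an incompressible fluid between impermeable moving walls a solution always exists. The usual proof, due to Hopf \cite{Ho}, extends the wall velocity into a thin boundary layer.

For isentropic compressible fluids, the corresponding theory concerns walls at rest. Lions \cite{Li} constructed weak solutions for $\gamma>1$ in two dimensions and for $\gamma\ge5/3$ in three. Weighted estimates of the pressure and the kinetic energy \cite{PS,BN} led to a larger range in three dimensions. Frehse, Steinhauer and Weigant \cite{FSW} reached $\gamma>4/3$. The full range $\gamma>1$ was obtained by Jiang and Zhou \cite{JZ} on the torus and by Plotnikov and Weigant \cite{PW} under the no-slip condition.

Much less is known when the walls move, as in a driven cavity or a gas bearing. Inhomogeneous boundary conditions can be treated by perturbation, see for example \cite{PRS}. The large-data theorems of Feireisl and Novotn\'y \cite{FN} and of Ciuperca, Feireisl, Jai and Petrov \cite{CFJP1,CFJP2} assume a pressure that becomes infinite at a finite density. The density is then bounded and Hopf's argument applies. For $p=\rho^\gamma$ that argument fails. If $w$ extends the wall velocity, the energy balance contains $\int\rho u\otimes u:\g w$, and the available bounds for $\rho$ grow with $\|\g u\|_2$. This term is therefore of higher order than the dissipation for any fixed layer. To our knowledge, existence for general large wall velocities has remained open for the isentropic law, even in two dimensions. We prove it here for all $\gamma>1$.

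Our main tool comes from the time-dependent problem. Huang, Xin and Yan \cite{HXY} split the effective viscous flux $F=(\mu+\lambda)\div u-p$ in a no-slip disc into a pressure part, a boundary part and a remainder; see \cite{WZ1,WZ2} for later developments. The boundary part is a multiple of $\int_\pO F$. They observed that this integral can be computed by testing the momentum equation with $x$, although $\int_\pO|F|$ is not controlled. For a steady unforced flow in the unit disc, their identity is
\begin{equation}\label{hxy}
-\int_\pO F\,dS=\int_\O(2p+\rho|u|^2)\,dx .
\end{equation}
We use a version of \eqref{hxy}, valid in any smooth domain, to bound the pressure near a moving wall.

The problem is
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\div(\rho u)=0,\\
&\div(\rho u\otimes u)+\g p=\mu\Delta u+\lambda\g\div u+\rho f,\\
&u|_\pO=u_B,\qquad \int_\O\rho\,dx=M,
\end{aligned}\right.
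\end{equation}
with $p=\rho^\gamma$. A constant factor in the pressure can be removed by scaling the density.

We write $\|\cdot\|_q$ for the norm of $L^q(\O)$. Integrals without a domain are over $\O$, and
\[
\fa(u,\phi)=\int(\mu\g u:\g\phi+\lambda\div u\div\phi).
\]
A \emph{weak solution} consists of $\rho\ge0$ of mass $M$ and $u\in H^1(\O)$ with trace $u_B$, such that $p,\rho|u|^2\in L^1$ and
\begin{align}
&\int\rho u\cdot\g\varphi=0&&\text{for }\varphi\in C^1(\ov\O),\label{cont}\\
&\int(\rho u\otimes u+pI):\g\phi=\fa(u,\phi)-\int\rho f\cdot\phi&&\text{for }\phi\in C_c^\infty(\O).\label{mom}
\end{align}
It is \emph{renormalized} if
\[
\int H(\rho)u\cdot\g\varphi=\int(\rho H'(\rho)-H(\rho))\,\varphi\div u
\]
for all $\varphi\in C^1(\ov\O)$ and all $H\in C^1[0,\infty)$ with $H'$ compactly supported.

\medskip
{\bf Assumptions.} $\O\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain with smooth boundary and unit normal $n$. Moreover
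\[
\mu>0,\quad \nu:=\mu+\lambda>0,\quad\gamma>1,\quad M>0,\quad f\in L^\infty(\O),
\]
and $u_B\in C^\infty(\pO;\mathbb R^d)$ satisfies $u_B\cdot n=0$.

\begin{theorem}\label{main}
Under these assumptions, \eqref{ns} with $p=\rho^\gamma$ has a renormalized weak solution. It satisfies $\rho^\gamma,\rho|u|^2\in L^s(\O)$ for some $s=s(\gamma)>1$, and
\begin{equation}\label{ei}
\fa(u,u-w)\le\int\big(\rho f\cdot(u-w)-\rho u\otimes u:\g w\big)
\end{equation}
for every smooth solenoidal $w$ with trace $u_B$.
\end{theorem}

\begin{remark}
There is no smallness or symmetry assumption, and $\pO$ may be disconnected. The range $\gamma>1$ is the one obtained in \cite{Li,PW} for walls at rest. The theorem does not cover inflow through the boundary or the isothermal case $\gamma=1$.
\end{remark}

\begin{remark}
The strategy is as follows. Hopf's layer should have local thickness about $1/\rho$, so the dissipation should be bounded by the integral of $\rho$ along the wall. By \eqref{hxy}, the integral of $\rho^\gamma$ along the wall should be bounded by the energy. The energy is bounded by a power of the dissipation arbitrarily close to one. Since $\gamma>1$, the estimates close. The density has no trace, however, and may concentrate. The main work is to construct a layer that avoids the concentrations and to count them.
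\end{remark}

\begin{remark}
The radial multipliers and the higher moment of $u$ used below come from \cite{PS,BN,FSW,JZ,PW}. Boundary layers were used to bound dissipation in \cite{DC}, and solution-dependent decompositions of a wall appear in \cite{VY}. The construction in Lemma \ref{layer} is related to Lipschitz percolation \cite{DD} and to the mesh closure estimate of \cite{BDD}. The compactness argument is that of Lions and Feireisl.
\end{remark}

Put $\Gamma=\gamma+6$ and $p_\eta(\rho)=\rho^\gamma+\eta\rho^\Gamma$. The theorem rests on the following a priori estimate.

\begin{proposition}\label{apriori}
There are $s=s(\gamma)>1$ and $C$, independent of $\eta\in(0,1]$, such that every weak solution of \eqref{ns} with $p=p_\eta(\rho)$ and $\rho\in L^{2\Gamma}$ satisfies
\[
\|u\|_{H^1}+\|p\|_s+\|\rho|u|^2\|_s\le C.
\]
\end{proposition}

\section{Preliminaries}

In Sections 2--5, $(\rho,u)$ is as in Proposition \ref{apriori}. Set
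\[
\E=p+\rho|u|^2,\qquad \Lambda=\Lambda_0+\|u\|_{H^1}^2+\int\E,
\]
where $\Lambda_0\ge1$ is a large constant depending only on the data. Until the end of Section 5, constants $C$ depend on the data but not on $\eta$, $\Lambda_0$ or the solution. We fix
\begin{equation}\label{par}
\kappa=1-\frac1\gamma,\quad\beta=1+\frac\kappa4,\quad\tau=\frac\kappa{30},\quad\sigma=\kappa\tau,\quad\delta=\Lambda^{-1/\beta}.
\end{equation}

Since $\E\in L^2$, \eqref{mom} holds for all $\phi\in H_0^1$. Extend $\rho$ by zero and $u$ as an $H^1$ function. The DiPerna--Lions lemma \cite{DL} then shows that a solution of \eqref{cont} with $\rho\in L^2$ is renormalized. Every renormalized solution satisfies
\begin{equation}\label{ren}
\int G(\rho)\div u=0\quad\text{if $G$ is continuous, $G(0)=0$ and $G(\rho)\in L^2$.}
\end{equation}
Indeed, for $G\in C_c(0,\infty)$ take $\varphi=1$ and $H(\rho)=-\rho\int_\rho^\infty G(t)t^{-2}dt$. The general case follows by dominated convergence.

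\subsection{Extension of the wall velocity}

Let $y(x)=\operatorname{dist}(x,\pO)$. Choose $y_0\in(0,1)$ so that on $\{y\le y_0\}$ the function $y$ and the nearest point projection $\pi$ are smooth, with $|\g\pi|\le2$. Let $N$ be a smooth gradient field on $\ov\O$ equal to $\g y$ there. Let $b$ be a fixed smooth extension of $u_B$. We take $\Lambda_0$ so large that $32\delta\le y_0$. Hardy's inequality gives
\begin{equation}\label{hardy}
\int y^{-2}|u-b|^2\le C(1+\|u\|_{H^1}^2).
\end{equation}

A \emph{thickness} is a function $h:\pO\to(0,y_0/4]$ with $|h(z)-h(z')|\le|z-z'|$. We identify $h$ with $h\circ\pi$ and set
\[
Z_h=\{h<y<2h\},\qquad S(h)=\int_\pO\frac{dS}h,\qquad X(h)=\int_{Z_h}\frac{\rho|u|^2}y .
\]
Note that $\int_{Z_h}y^{-2}\le CS(h)$.

\begin{lemma}\label{ext}
For every thickness $h$ there is a smooth solenoidal field $w$ with trace $u_B$, supported in $\{y\le2h\}$, such that $|w|\le C$ and $|\g w|\le C(1+y^{-1}1_{Z_h})$. Moreover
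\begin{equation}\label{energy}
\|u\|_{H^1}^2\le C\Big(\Lambda^{1/2}+S(h)+X(h)+\int_{\{y<2h\}}\rho|u|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take a Whitney partition of unity of $\O$ whose members are supported in balls $B(x_i,y(x_i)/100)$. Let $\chi$ be the sum of the members whose support meets $\{y\le h\}$. Then $\chi=1$ on $\{y\le h\}$, $\chi=0$ on $\{y\ge2h\}$, and $|\g^k\chi|\le Cy^{-k}1_{Z_h}$ for $k=1,2$. Put
\[
w_j=\sum_i\partial_i\big(\chi\,y\,(N_ib_j-N_jb_i)\big).
\]
Antisymmetry gives $\div w=0$. On $\pO$ we have $w=b-(b\cdot N)N=u_B$. The pointwise bounds follow by differentiation.

Test \eqref{mom} with $u-w$. The pressure term vanishes by \eqref{ren}. Also $\int\rho u\cdot\g|u|^2=0$ by \eqref{cont}, since $\rho u\in L^4$ and $|u|^2\in W^{1,3/2}$. Thus \eqref{ei} holds with equality, for this and any other smooth solenoidal extension. The form $\fa$ is coercive on $H_0^1$, and $\int\rho|u|\le(M\Lambda)^{1/2}$. This gives \eqref{energy}.
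\end{proof}

\subsection{The effective viscous flux on a layer}

For a thickness $h$, let $\theta_h=\min\{1,(y/h-1)_+\}$ on $\{y\le y_0\}$ and $\theta_h=1$ elsewhere. Then
\[
\g\theta_h=1_{Z_h}\Big(\frac Nh-\xi\Big),\qquad \xi=\frac{y\g h}{h^2},\qquad \xi\cdot N=0,\qquad|\xi|\le\frac Cy\quad\text{on }Z_h.
\]
The next identity is the version of \eqref{hxy} that we need.

\begin{lemma}\label{flux}
With $F=\nu\div u-p$,
\begin{equation}\label{id}
\begin{aligned}
\int_{Z_h}\frac{\rho(u\cdot N)^2-F}h={}&\int\theta_h\big(F\div N-\rho u\otimes u:\g N-\rho f\cdot N\big)\\
&+\int_{Z_h}\big(\rho(u\cdot N)(u\cdot\xi)-\mu\curl u\cdot(\xi\times N)\big).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{wall}
\int_{Z_h}\frac py\le C\Big(\Lambda+\sqrt{\Lambda S(h)}+\int_{Z_h\cap\{\g h\ne0\}}\frac{\rho|u|^2}y\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in H_0^1$,
\begin{equation}\label{divcurl}
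\fa(u,\phi)-\int p\div\phi=\int(F\div\phi+\mu\curl u\cdot\curl\phi).
\end{equation}
Take $\phi=\theta_hN$ in \eqref{mom}. We have $\div\phi=\theta_h\div N+1_{Z_h}/h$ and $\curl\phi=-1_{Z_h}\xi\times N$, which gives \eqref{id}.

The first integral on its right side is at most $C\Lambda$. The terms on $Z_h$ containing $\div u$ or $\curl u$ are at most $C\|\g u\|_2S(h)^{1/2}$. Dropping $\rho(u\cdot N)^2\ge0$ yields \eqref{wall}.
\end{proof}

The kinetic energy enters the last term of \eqref{wall} only where the layer is not flat. This will be essential.

\subsection{Estimates on balls}

\begin{lemma}\label{ball}
Let $0\le\psi\le1$ be Lipschitz, with compact support in $\O$ contained in a ball of radius $L$. For $x_1\in\mathbb R^d$ and $0<r\le L$,
\[
\begin{aligned}
\frac1r\int_{B(x_1,r)}\psi\E\le{}& C\int(|\g\psi|\E+\psi\rho)\\
&+C\|\g u\|_{L^2(\operatorname{supp}\psi)}\Big(\|\g\psi\|_2+L^{\frac d2-1}\log^{\frac12}\frac{4L}r\Big).
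\end{aligned}
\]
\end{lemma}

\begin{proof}
Test \eqref{mom} with $\psi\Phi$, where $\Phi=(x-x_1)/\max\{r,|x-x_1|\}$. We have $|\Phi|\le1$. The matrix $\g\Phi$ is symmetric and nonnegative, equals $I/r$ on $B(x_1,r)$, and has norm at most $C/\max\{r,|x-x_1|\}$.
\end{proof}

We use Adams' trace inequality \cite[Section 7.2]{AH} in the following form. If a measure $m$ on the unit ball $B_1$ satisfies $m(B(x,r))\le Ar^\alpha$ for all $x$ and $r\le1$, with $\alpha>d-2$, then $\int|v|^2dm\le C_\alpha A\|v\|_{H^1(B_1)}^2$.

\begin{lemma}\label{trace}
Let $B$ be a ball of radius $\ell$, and let $e\ge0$ vanish outside $B$. Suppose that
\[
\int_{B(x,r)}e\le A\ell^{d-1}r\log(4\ell/r)\quad\text{for all $x$ and }0<r\le\ell .
\]
Then, for $v\in H^1(B)$,
\[
\int_Be^{1-\sigma}|v|^2\le CA^{1-\sigma}\int_B(\ell^2|\g v|^2+|v|^2).
\]
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. H\"older's inequality gives
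\[
\int_{B(x,r)}e^{1-\sigma}\le C\big(Ar\log(4/r)\big)^{1-\sigma}r^{d\sigma}\le CA^{1-\sigma}r^{1+\sigma/2}.
\]
Since $1+\sigma/2>d-2$, Adams' inequality applies.
\end{proof}

The lemma will be combined with the pointwise bound
\begin{equation}\label{point}
\rho|u|^{2-2\tau}=(\rho|u|^2)^{1-\tau}\rho^\tau\le\E^{1-\sigma}.
\end{equation}

\section{A priori estimates near the boundary}

For $z\in\pO$ and $0<r\le\delta$, define the boxes
\begin{align*}
R(z,r)&=\{x:\ |\pi x-z|<r/2,\ r/2<y<3r\},\\
R^*(z,r)&=\{x:\ |\pi x-z|<3r/4,\ r/4<y<4r\}.
\end{align*}
Call $(z,r)$ \emph{good} if
\begin{equation}\label{good}
\frac1r\int_{R(z,r)}\rho|u|^2\le r^{\kappa/10}\int_{R^*(z,r)}\Big(|\g u|^2+\frac{1+|u|^2}{r^2}\Big),
\end{equation}
and \emph{bad} otherwise. We first show that a bad box carries a large pressure.

\begin{lemma}\label{bad}
If $\Lambda_0$ is large, every bad pair satisfies
\[
\int_{R^*(z,r)}p>r^{d-\beta}.
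\]
There is also $r_*>0$, depending on the solution, such that all pairs with $r\le r_*$ are good.
\end{lemma}

\begin{proof}
Cover $R(z,r)$ by a bounded number of balls $B$ of radius $\ell=r/32$ centered in it. Their doubles lie in $R^*(z,r)$. Fix one ball and a cutoff $0\le\zeta\le1$, equal to one on $B$ and supported in $2B$, with $|\g\zeta|\le C/\ell$. Write $\langle\cdot\rangle$ for the mean over $2B$, and set
\[
k=\langle\zeta^2\rho|u|^2\rangle,\qquad V^2=1+\langle\ell^2|\g u|^2+|u|^2\rangle,\qquad Q=\frac{\ell k}{V^2}.
\]
If $Q\le C\ell^{\kappa/8}$ for all these balls, then \eqref{good} holds with the factor $Cr^{\kappa/8}$. This factor is at most $r^{\kappa/10}$ once $\Lambda_0$ is large, so the pair is good.

The H\"older and Sobolev inequalities give $Q\le C\|\rho\|_{12}\ell^{3/4}$. This proves the second assertion.

For the first, suppose that $\int_{R^*}p\le r^{d-\beta}$. Then
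\[
\langle p\rangle\le C\ell^{-\beta},\qquad\langle\rho\rangle\le C\ell^{-\beta/\gamma}.
\]
Put $A=k+\ell^{-\beta}V^2\ge1$. Lemma \ref{ball} with $\psi=\zeta^3$ gives
\[
\int_{B(x,t)}\zeta^3\E\le CA\ell^{d-1}t\log(8\ell/t),\qquad 0<t\le2\ell.
\]
By Lemma \ref{trace} and \eqref{point},
\[
\langle\zeta^3\rho|u|^{4-2\tau}\rangle\le CA^{1-\sigma}V^2\le CAV^2.
\]
Since $2(2-\tau)\ge3$, H\"older's inequality yields
\[
k^{2-\tau}\le\langle\zeta^3\rho|u|^{4-2\tau}\rangle\langle\rho\rangle^{1-\tau}\le C\ell^{-\beta/\gamma}AV^2 .
\]
As $\ell\le\delta$, we have $\Lambda\le\ell^{-\beta}$, and hence $k\le C\Lambda\ell^{-d}\le C\ell^{-5}$. Multiplying the last display by $k^\tau\ell^2V^{-4}$ gives
\[
Q^2\le C\ell^{1-\beta/\gamma-5\tau}\big(Q+\ell^{1-\beta}\big).
\]
By \eqref{par}, $1-\beta/\gamma-5\tau\ge\frac34\kappa-\frac16\kappa\ge\frac12\kappa$. Thus $Q^2\le C\ell^{\kappa/2}Q+C\ell^{\kappa/4}$. Therefore $Q\le C\ell^{\kappa/8}$, and the pair is good.
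\end{proof}

The next lemma is the main step. It constructs a layer that passes through good boxes only.

\begin{lemma}\label{layer}
If $\Lambda_0$ is large, then for every thickness $h_0\le\delta$ there is a thickness $h\le h_0$ such that
\begin{align}
S(h)+X(h)&\le C\big(S(h_0)+\delta^{\kappa/10}\Lambda\big),\label{L1}\\
\int_{Z_h}\frac\E y&\le C\big(S(h_0)+\Lambda\big).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} Construction. Suppose $h_{j-1}$ has been defined. If $(z,h_{j-1}(z))$ is good for every $z$, stop. Otherwise choose a bad pair $(z_j,r_j)$ with $r_j=h_{j-1}(z_j)$, and set
\[
h_j(z)=\min\Big\{h_{j-1}(z),\ \frac{r_j}8+(|z-z_j|-r_j)_+\Big\}.
\]
This is again a thickness. For $i<j$,
\[
r_j\le r_i/8+(|z_i-z_j|-r_i)_+ .
\]
Hence, for each dyadic number $\ell$, the points $z_j$ with $\ell<r_j\le2\ell$ are $\ell$-separated. Their number $n_\ell$ is finite. Since $r_*<r_j\le\delta$, the procedure stops. Let $h$ be the final thickness, and write $S=S(h)$ and $X=X(h)$. Both are finite.

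At a point where $h_j(z)<h_{j-1}(z)$, the Lipschitz bound $h_{j-1}(z)\le r_j+|z-z_j|$ gives
\[
h_{j-1}(z)-h_j(z)\le2r_j,\qquad h_j(z)\ge\frac{r_j+|z-z_j|}{16}.
\]
Therefore
\[
S(h_j)-S(h_{j-1})\le C\int_\pO\frac{r_j\,dS}{(r_j+|z-z_j|)^2}\le Cr_j^{d-2}\log\frac1{r_j}.
\]
Summing over $j$,
\begin{equation}\label{cost}
S\le S(h_0)+C\sum_{\ell\le\delta}n_\ell\,\ell^{d-2}\log\frac1\ell .
\end{equation}

{\bf Step 2.} Estimate of $X$. A point $x\in Z_h$ lies in $R(z,h(z))$ whenever $|z-\pi x|<h(\pi x)/4$. Conversely, $x\in R^*(z,h(z))$ implies $y(x)/4<h(z)<4y(x)$ and $|z-\pi x|<3y(x)$. All pairs $(z,h(z))$ are good. Thus Fubini's theorem and \eqref{hardy} give
\begin{equation}\label{X}
\begin{aligned}
X&\le C\int_\pO h^{-d}\int_{R(z,h(z))}\rho|u|^2\,dx\,dS\\
&\le C\delta^{\kappa/10}\int_\pO h^{1-d}\int_{R^*(z,h(z))}\Big(|\g u|^2+\frac{|u-b|^2}{y^2}+\frac1{h(z)^2}\Big)dx\,dS\\
&\le C\delta^{\kappa/10}(\Lambda+S).
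\end{aligned}
\end{equation}

{\bf Step 3.} Estimate of $n_\ell$. For $0<t\le8\delta$, apply \eqref{wall} to the thickness $\max\{h,t\}$. Its gradient vanishes almost everywhere on $\{h\le t\}$. On $\{h>t\}$, its layer coincides with $Z_h$. Also $S(\max\{h,t\})\le S$. Hence
\begin{equation}\label{flat}
\int_{\{h\le t,\ t<y<2t\}}p\le Ct(\Lambda+S+X).
\end{equation}

By construction, $h\le r_j/8$ on $R^*(z_j,r_j)$, while $r_j/4<y<4r_j$ there. The boxes with $\ell<r_j\le2\ell$ are therefore covered, up to a null set, by the sets in \eqref{flat} with dyadic $t\in(\ell/8,8\ell)$. These boxes have bounded overlap by Step 1. Lemma \ref{bad} gives
\[
n_\ell\,\ell^{d-\beta}\le C\ell(\Lambda+S+X).
\]
Insert this in \eqref{cost}. Since $\beta-1=\kappa/4$,
\[
S\le S(h_0)+C(\Lambda+S+X)\sum_{\ell\le\delta}\ell^{\kappa/4}\log\frac1\ell
\le S(h_0)+C\delta^{\kappa/10}(\Lambda+S+X).
\]
Add \eqref{X} and take $\Lambda_0$ large enough to absorb $S+X$. This proves \eqref{L1}. Finally, \eqref{L2} follows from \eqref{wall} and \eqref{L1}.
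\end{proof}

\section{A priori estimates of $\rho|u|^2$}

We now use the layer to cut off the radial multipliers at the wall. Let $L_0=\operatorname{diam}\O$.

\begin{lemma}\label{morrey}
For $x_1\in\O$ and $0<r\le y(x_1)/2$,
\[
\int_{B(x_1,r)}\E\le C\Lambda\,r\log(4L_0/r).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{layer} with $h_0(z)=\min\{\delta,|z-x_1|/10\}$. Since $\delta^{-1}\le\Lambda$,
\[
S(h_0)\le C\delta^{-1}+C\log\frac{4L_0}{y(x_1)}\le C\Lambda\log\frac{4L_0}r .
\]
If $x\in B(x_1,r)$ and $y(x)\le y_0$, then $|\pi x-x_1|\le2y(x)$, so $2h(\pi x)<y(x)$. Thus $\theta_h=1$ on $B(x_1,r)$.

Take $\psi=\theta_h$ in Lemma \ref{ball}. We have $|\g\theta_h|\le Cy^{-1}1_{Z_h}$ and $\|\g\theta_h\|_2^2\le CS(h)$. The claim follows from \eqref{L1} and \eqref{L2}.
\end{proof}

\begin{lemma}\label{moment}
With $J^2=1+\|u\|_{H^1}^2$,
\begin{equation}\label{four}
\int\rho|u|^{4-2\tau}\le C\Lambda J^2.
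\end{equation}
Consequently, for every measurable $E\subset\O$,
\begin{equation}\label{kin}
\int_E\rho|u|^2\le C(\Lambda J^2)^{\frac1{2-\tau}}\Big(\int_E\rho\Big)^{\frac{1-\tau}{2-\tau}}.
\end{equation}
\end{lemma}

\begin{proof}
Cover $\O$ with bounded overlap by Whitney balls $B$ such that $8B\subset\O$ and the radius $\ell$ is comparable to $y$ on $B$. By Lemma \ref{morrey}, the function $e=\E1_B$ satisfies the hypothesis of Lemma \ref{trace} with
\[
A=C\Lambda\ell^{1-d}\log(4L_0/\ell).
\]
Since $d\le3$ and $\sigma>0$, we have $A^{1-\sigma}\ell^2\le C\Lambda$. For $v=u-b$ this gives
\[
\int_B\E^{1-\sigma}|v|^2\le C\Lambda\int_B(|\g v|^2+y^{-2}|v|^2).
\]
Sum over the balls and use \eqref{hardy}. Together with $\int\E^{1-\sigma}|b|^2\le C\Lambda$ and \eqref{point}, this proves \eqref{four}. H\"older's inequality gives \eqref{kin}.
\end{proof}

\section{Estimates of $\g u$ and the pressure}

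\begin{proof}[Proof of Proposition \ref{apriori}]
{\bf Step 1.} The strip $\{y<2\delta\}$. Apply \eqref{wall} with the constant thicknesses $2^{-j}\delta$, $j\ge0$, and sum. As $\delta\Lambda\ge1$,
\[
\int_{\{y<2\delta\}}p\le C\big(\delta\Lambda+\sqrt{\delta\Lambda}\big)\le C\delta\Lambda .
\]
H\"older's inequality and $1/\beta\ge1-\kappa/4$ then give
\[
\int_{\{y<2\delta\}}\rho\le C\delta\Lambda^{1/\gamma}\le C\Lambda^{-3\kappa/4}.
\]
By \eqref{kin}, $J^2\le\Lambda$ and $\tau=\kappa/30$,
\begin{equation}\label{strip}
\int_{\{y<2\delta\}}\rho|u|^2\le C\Lambda^{\frac{2-3\kappa(1-\tau)/4}{2-\tau}}\le C\Lambda^{1-\kappa/4}.
\end{equation}

{\bf Step 2.} The dissipation. Apply Lemma \ref{layer} with $h_0=\delta$. We have
\[
S(h_0)\le C\Lambda^{1/\beta}\le C\Lambda^{1-\kappa/5},\qquad \delta^{\kappa/10}\le\Lambda^{-\kappa/13}.
\]
Thus \eqref{energy}, \eqref{L1} and \eqref{strip} yield
\begin{equation}\label{J}
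J^2\le C\Lambda^{1-\kappa/13}.
\end{equation}

{\bf Step 3.} The kinetic energy. For $1<q<\gamma$, define $s>1$ by
\[
\frac1s=\frac{1+(1-\tau)/q}{2-\tau}.
\]
Interpolation between the mass and the pressure gives $\|\rho\|_q\le C\Lambda^{(1-1/q)/(\gamma-1)}$. By H\"older's inequality, \eqref{four} and \eqref{J},
\[
\|\rho|u|^2\|_s^{2-\tau}\le\|\rho\|_q^{1-\tau}\int\rho|u|^{4-2\tau}\le C\Lambda^{2-\frac\kappa{13}+\frac{1-1/q}{\gamma-1}}.
\]
Since $\tau<\kappa/13$, we can fix $q$ so close to one that $s<3/2$ and
\begin{equation}\label{Ks}
\|\rho|u|^2\|_s+J^2\le C\Lambda^{1-c}
\end{equation}
for some $c=c(\gamma)>0$.

{\bf Step 4.} The pressure. Let $p_\O$ be the mean of $p$. For $G\in L^{s'}$ of mean zero, Bogovskii's operator gives $\phi\in W_0^{1,s'}\subset L^\infty$ with $\div\phi=G$ and $\|\phi\|_{W^{1,s'}}\le C\|G\|_{s'}$. Testing \eqref{mom} with these fields gives
\[
\|p-p_\O\|_s\le C(1+J+\|\rho|u|^2\|_s).
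\]
For every $k\ge1$, Chebyshev's inequality gives
\begin{equation}\label{mean}
\int p\le2k^\Gamma|\O|+(M/k)^{1/s'}\|p\|_s .
\end{equation}
Fixing $k$ large and using \eqref{Ks}, we obtain $\|p\|_s\le C\Lambda^{1-c}$.

Altogether $\Lambda\le\Lambda_0+C\Lambda^{1-c}$. Hence $\Lambda$ is bounded in terms of the data, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\mathcal Lu=\mu\Delta u+\lambda\g\div u$. Bars denote weak limits along a subsequence. Let $T_k(z)=kT(z/k)$, where $T$ is smooth and concave, $T(z)=z$ for $z\le1$, and $T(z)=2$ for $z\ge3$. We first recall the weak continuity of the effective viscous flux \cite{Li}.

\begin{lemma}\label{weak}
Let $u_n\rightharpoonup u$ in $H^1$. Let $\rho_n\ge0$, $p_n$ and $\rho_n|u_n|^2$ be bounded in $L^s$, where $1<s\le2$, with $\rho_n\rightharpoonup\rho$ and $p_n\rightharpoonup\ov p$. Suppose that, in $W^{-1,s}(\O)$,
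\[
\div(\rho_nu_n)\to0,\qquad\div(\rho_nu_n\otimes u_n)+\g p_n-\mathcal Lu_n-\rho_nf\to0 .
\]
Then $\rho_nu_n\rightharpoonup\rho u$, $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$, and
\begin{equation}\label{evf}
\ov{pT_k(\rho)}-\ov p\;\ov{T_k(\rho)}=\nu\big(\ov{T_k(\rho)\div u}-\ov{T_k(\rho)}\div u\big).
\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\to u$ almost everywhere. The first two limits follow from Egorov's theorem and equi-integrability.

The fields $\psi_n=\g\Delta^{-1}(1_\O T_k(\rho_n))$ are bounded in $W^{1,q}(\O)$ for all $q<\infty$. They converge uniformly to $\psi=\g\Delta^{-1}(1_\O\ov{T_k(\rho)})$. For $\zeta\in C_c^\infty(\O)$, test the momentum equation with $\zeta\psi_n$ and its limit with $\zeta\psi$. The force terms and the terms containing $\g\zeta$ converge. Moreover
\[
\rho_nu_n\cdot\g\psi_n^j=\div(\rho_nu_n\psi_n^j)-\psi_n^j\div(\rho_nu_n)\rightharpoonup\rho u\cdot\g\psi^j .
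\]
This convergence persists after multiplication by $u_n^j$, again by Egorov's theorem and equi-integrability. So the convective terms converge. By \eqref{divcurl}, what remains is \eqref{evf}.
\end{proof}

\begin{lemma}\label{approx}
For each $\eta\in(0,1]$, problem \eqref{ns} with $p=p_\eta(\rho)$ has a weak solution with $\rho\in L^{2\Gamma}$.
\end{lemma}

\begin{proof}
We adapt the regularization in \cite[Chapter 4]{NS}. Constants in this proof may depend on $\eta$.

{\bf Step 1.} The regularized problem. For $0<\eps\le1$ and $u\in C^1(\ov\O)$ with $u\cdot n=0$, solve
\begin{equation}\label{rc}
\eps(\rho-M/|\O|)+\div(\rho u)=\eps\Delta\rho,\qquad\partial_n\rho|_\pO=0 .
\end{equation}
The adjoint problem obeys the maximum principle. Hence \eqref{rc} has a unique solution. It is positive, has mass $M$, and depends continuously on $u$ in $W^{2,4}$. Testing with $H'(\rho)$ for convex $H$ gives $\int(\rho H'-H)\div u\le0$. In particular,
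\begin{equation}\label{sign}
\int p_\eta(\rho)\div u\le0,\qquad\int\rho\div u\le0 .
\end{equation}
With this $\rho$ and $p=p_\eta(\rho)$, consider for $0<t\le1$
\begin{equation}\label{rm}
\mathcal Lu=t\Big(\g p+\frac12\div(\rho u\otimes u)+\frac12\rho u\cdot\g u-\rho f\Big),\qquad u|_\pO=tu_B .
\end{equation}
This has the form $u=t\mathcal Tu$, with $\mathcal T$ continuous and compact on the tangential $C^1$ fields.

{\bf Step 2.} Bounds. Put $A=1+\|\rho\|_{12}$. Let $w$ be the field of Lemma \ref{ext} for a constant thickness $h$, and test \eqref{rm} with $v=u-tw$. The two convective terms combine into
\[
\frac{t^2}2\int\rho\big((u\cdot\g w)\cdot v-(u\cdot\g v)\cdot w\big).
\]
By Hardy's and H\"older's inequalities, its absolute value is at most
\[
Ct\|\rho u\|_{L^2(\{y<2h\})}\|\g v\|_2\le CtAh^{1/4}\|u\|_{H^1}\|\g v\|_2.
\]
Using \eqref{sign}, we obtain
\[
\|u\|_{H^1}\le Ct\big(h^{-1/2}+Ah^{1/4}\|u\|_{H^1}+A\big).
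\]
Take $h$ to be a small multiple of $A^{-4}$. Then $\|u\|_{H^1}\le CtA^2$.

Bogovskii's operator now gives
\[
t\|p-p_\O\|_2\le C\|u\|_{H^1}+CtA(1+\|u\|_{H^1}^2)\le CtA^5 .
\]
By \eqref{mean} with $s=2$, it follows that $\eta\|\rho\|_{2\Gamma}^\Gamma\le CA^5$. Since $\Gamma>6$, both $\|\rho\|_{2\Gamma}$ and $\|u\|_{H^1}$ are bounded independently of $t$ and $\eps$.

For fixed $\eps$, the bound $\rho u\in L^4$ and \eqref{rc} give $\rho\in W^{1,4}$. Then \eqref{rm} gives, successively, bounds for $u$ in $W^{2,3/2}$, in $W^{2,q}$ for $q<3$, and in $W^{2,4}\subset C^1$. The Leray--Schauder theorem provides a solution $(\rho_\eps,u_\eps)$ for $t=1$.

{\bf Step 3.} The limit $\eps\to0$. Testing \eqref{rc} with $\rho_\eps$ gives $\eps\|\g\rho_\eps\|_2^2\le C$. Thus $\div(\rho_\eps u_\eps)\to0$ in the dual of $H^1(\O)$. The momentum equation of \eqref{ns} holds with the error $\frac12u_\eps\div(\rho_\eps u_\eps)$, which tends to zero in $W^{-1,4/3}$.

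Lemma \ref{weak} therefore applies, and the limit satisfies \eqref{cont}. Since $\rho_\eps$ is bounded in $L^{2\Gamma}$, we may let $k\to\infty$ in \eqref{evf}. By \eqref{sign} and \eqref{ren},
\[
\limsup_{\eps\to0}\int|\rho_\eps-\rho|^{\gamma+1}\le\int(\ov{p\rho}-\ov p\rho)=\nu\int\big(\ov{\rho\div u}-\rho\div u\big)\le0 .
\]
Hence $\ov p=p_\eta(\rho)$, and the limit is the required solution.
\end{proof}

We finally let $\eta\to0$. By Proposition \ref{apriori}, the solutions $(\rho_\eta,u_\eta)$ satisfy the hypotheses of Lemma \ref{weak} along a subsequence. Splitting at a fixed density level, as in \eqref{mean}, shows that $\eta\rho_\eta^\Gamma\to0$ in $L^1$. Thus the limit satisfies \eqref{cont} and \eqref{mom} with pressure $\ov{\rho^\gamma}$.

To identify this pressure, set
\[
O_k=\limsup_{\eta\to0}\|T_k(\rho_\eta)-T_k(\rho)\|_{\gamma+1}.
\]
We have $|T_k(a)-T_k(a')|^{\gamma+1}\le(a^\gamma-a'^\gamma)(T_k(a)-T_k(a'))$. Also $\ov{\rho^\gamma}\ge\rho^\gamma$ and $\ov{T_k(\rho)}\le T_k(\rho)$. Hence \eqref{evf} gives
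\begin{equation}\label{osc}
O_k^{\gamma+1}\le\nu\lim_{\eta\to0}\int\big(T_k(\rho_\eta)-\ov{T_k(\rho)}\big)\div u_\eta\le CO_k .
\end{equation}
So $\sup_kO_k<\infty$.

We now use Feireisl's lemma \cite[Lemma 3.8]{FNb}. It states that a limit of renormalized solutions of the continuity equation, with densities converging weakly in $L^1$ and velocities weakly in $H^1$, is renormalized provided
\[
\sup_k\limsup_{\eta\to0}\|T_k(\rho_\eta)-T_k(\rho)\|_q<\infty\quad\text{for some }q>2.
\]
Applied to the time-independent extensions to $\mathbb R^d$, with $q=\gamma+1$, it shows that $(\rho,u)$ is renormalized.

We can therefore use \eqref{ren} with $G=T_k$ for both $(\rho_\eta,u_\eta)$ and $(\rho,u)$. The first inequality in \eqref{osc} becomes
\[
O_k^{\gamma+1}\le\nu\int\big(T_k(\rho)-\ov{T_k(\rho)}\big)\div u .
\]
As $k\to\infty$, the difference $T_k(\rho)-\ov{T_k(\rho)}$ tends to zero in $L^1$ and stays bounded in $L^{\gamma+1}$. It thus tends to zero in $L^2$, and $O_k\to0$. Since
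\[
\limsup_{\eta\to0}\|\rho_\eta-\rho\|_1\le C(O_k+k^{1-\gamma}),
\]
the densities converge strongly and $\ov{\rho^\gamma}=\rho^\gamma$.

The $L^s$ bounds pass to the limit. Inequality \eqref{ei} follows from the corresponding equality for $(\rho_\eta,u_\eta)$ by lower semicontinuity. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{BDD} P. Binev, W. Dahmen, R. DeVore, Adaptive finite element methods with convergence rates, Numer. Math. 97 (2004).
\bibitem{BN} J. B\v rezina, A. Novotn\'y, On weak solutions of steady Navier--Stokes equations for monatomic gas, Comment. Math. Univ. Carolin. 49 (2008).
\bibitem{CFJP1} I. S. Ciuperca, E. Feireisl, M. Jai, A. Petrov, A rigorous derivation of the stationary compressible Reynolds equation via the Navier--Stokes equations, Math. Models Methods Appl. Sci. 28 (2018).
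\bibitem{CFJP2} I. S. Ciuperca, E. Feireisl, M. Jai, A. Petrov, Stationary solutions of the Navier--Stokes--Fourier system in planar domains with impermeable boundary, J. Math. Pures Appl. 140 (2020).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{DD} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, M. Scheutzow, Lipschitz percolation, Electron. Commun. Probab. 15 (2010).
\bibitem{DC} C. R. Doering, P. Constantin, Energy dissipation in shear driven turbulence, Phys. Rev. Lett. 69 (1992).
\bibitem{FNb} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.
\bibitem{FN} E. Feireisl, A. Novotn\'y, Stationary solutions to the compressible Navier--Stokes system with general boundary conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
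\bibitem{FSW} J. Frehse, M. Steinhauer, W. Weigant, The Dirichlet problem for steady viscous compressible flow in three dimensions, J. Math. Pures Appl. 97 (2012).
\bibitem{Ho} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, Math. Ann. 117 (1941).
\bibitem{HXY} X. Huang, Z. Xin, W. Yan, Global weak solutions with higher regularity to the compressible Navier--Stokes equations under Dirichlet boundary conditions, arXiv:2411.02007.
\bibitem{JZ} S. Jiang, C. Zhou, Existence of weak solutions to the three-dimensional steady compressible Navier--Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933).
\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2}, Oxford University Press, 1998.
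\bibitem{NS} A. Novotn\'y, I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.
\bibitem{PRS} P. I. Plotnikov, E. V. Ruban, J. Soko\l owski, Inhomogeneous boundary value problems for compressible Navier--Stokes equations: well-posedness and sensitivity analysis, SIAM J. Math. Anal. 40 (2008).
\bibitem{PS} P. I. Plotnikov, J. Soko\l owski, Concentrations of stationary solutions to compressible Navier--Stokes equations, Comm. Math. Phys. 258 (2005).
\bibitem{PW} P. I. Plotnikov, W. Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, J. Math. Pures Appl. 104 (2015).
\bibitem{VY} A. Vasseur, J. Yang, Boundary vorticity estimates for Navier--Stokes and application to the inviscid limit, SIAM J. Math. Anal. 55 (2023).
\bibitem{WZ1} S. Wang, X. Zhong, Global weak solutions to the isentropic compressible Navier--Stokes equations with vacuum and unbounded density in a half-plane under Dirichlet boundary conditions, arXiv:2601.11852.
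\bibitem{WZ2} S. Wang, X. Zhong, Global weak solutions with vacuum for isentropic compressible Navier--Stokes and Navier--Stokes--Poisson equations in the unit disk under Dirichlet boundary conditions, arXiv:2611.01792.
\end{thebibliography}
\end{document}
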